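\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\lc}{\lesssim}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A commutator proof of the Haar basis theorem]
{A commutator proof of the Schauder basis property of the Haar system in spaces of Hardy-Sobolev type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garrig\'os, Seeger and Ullrich that admissible enumerations of the Haar system are Schauder bases of $F^s_{p,q}(\R^d)$ for $\frac d{d+1}<p<\infty$, $0<q<\infty$ and $\max\{d(1/p-1),1/p-1\}<s<\min\{1,1/p\}$. The difference between a Haar partial sum and the corresponding smooth wavelet sum is expressed by a commutator with the change of basis matrix. The pieces of this commutator decay exponentially, by a Schur test in $\ell^p$. They live on families of cubes so thin that changing $q$ costs only a polynomial factor.
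\end{abstract}

\maketitle

\section{Introduction}

Let $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$. We index the inhomogeneous Haar system in $\R^d$ by triples
\[
\alpha=(j,\mu,\varepsilon)\in\N_0\times\Z^d\times\{0,1\}^d,
\qquad \varepsilon\ne0\ \text{ if }j\ge1 .
\]
Such an index has a \emph{level} $j_\alpha=j$, a cube $Q_\alpha=2^{-j}(\mu+[0,1)^d)$, and a Haar function
\begin{equation}\label{haar}
h_\alpha(x)=2^{jd/2}\prod_{i=1}^d h^{(\varepsilon_i)}(2^jx_i-\mu_i).
\end{equation}
These functions form an orthonormal basis of $L^2$. Each $Q_\alpha$ lies in exactly one of the unit cubes $I_\nu=\nu+[0,1)^d$, $\nu\in\Z^d$.

We are concerned with Haar expansions in the Triebel-Lizorkin spaces $F^s_{p,q}=F^s_{p,q}(\R^d)$, which include the Hardy-Sobolev spaces $F^s_{p,2}$. The relevant range is
\begin{equation}\label{range}
\tfrac d{d+1}<p<\infty,\qquad
\sigma:=\max\big\{d(\tfrac1p-1),\tfrac1p-1\big\}<s<\min\big\{1,\tfrac1p\big\}.
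\end{equation}
In this range, with $q<\infty$, Triebel \cite{Tr78,Tr10} showed that the Haar system is an unconditional basis of the Besov space $B^s_{p,q}$. He obtained the same for $F^s_{p,q}$ when also $\max\{d(1/q-1),1/q-1\}<s<1/q$. Unconditionality fails without this extra condition \cite{SU,GSU3}. Garrig\'os, Seeger and Ullrich \cite{GSU1} proved that the expansion nevertheless converges if it is summed in a natural order.

For an enumeration $u_1,u_2,\dots$ of the Haar system, denote the partial sums by
\[
P_Nf=\sum_{n=1}^N\inn f{u_n}u_n .
\]

\noindent{\bf Definition.} An enumeration is \emph{admissible} if, among the Haar functions that belong to any one unit cube $I_\nu$, those of lower level precede those of higher level.

\smallskip

The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{GSU1}}]\label{main}
Let $p,s$ satisfy \eqref{range} and let $0<q<\infty$. Then every admissible enumeration of the Haar system is a Schauder basis of $F^s_{p,q}(\R^d)$.
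\end{theorem}

We estimate the partial sums directly, as members of the following class. Call a sequence $a=(a_\alpha)$ with $|a_\alpha|\le1$ a \emph{cutoff} if there are numbers $N_\nu\in\N_0\cup\{\infty\}$ such that, whenever $Q_\alpha\subset I_\nu$,
\begin{equation}\label{cutoff}
a_\alpha=1\ \text{ if }j_\alpha<N_\nu,\qquad
a_\alpha=0\ \text{ if }j_\alpha>N_\nu .
\end{equation}
For $f\in L^2$ put $H_af=\sum_\alpha a_\alpha\inn f{h_\alpha}h_\alpha$.

\begin{theorem}\label{cutthm}
Let $p,s$ satisfy \eqref{range} and let $0<q\le\infty$. There is $C=C(d,p,q,s)$ such that for all cutoffs $a$ and all $f\in L^2\cap F^s_{p,q}$,
\[
\|H_af\|_{F^s_{p,q}}\le C\|f\|_{F^s_{p,q}} .
\]
\end{theorem}

The class contains the dyadic averaging operators $\E_N$, for which $N_\nu=N$. It also contains multiplication by the characteristic function of any union of the cubes $I_\nu$, for which $N_\nu\in\{0,\infty\}$.

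The proof of Theorem \ref{main} in \cite{GSU1} has three parts. First, $\E_N$ is compared with a smooth frequency cutoff by means of Peetre maximal functions, with a separate estimate for each of four positions of two frequencies relative to $2^N$. Next, the unit cubes are decoupled by the localization principle and the pointwise multiplier theorem for characteristic functions. Finally, convergence on a dense set is taken from Triebel's theorem for Besov spaces. A second proof of the first part, for $d=1$, is given in \cite{GSU2}. It compares $\E_N$ with a Daubechies wavelet projection and treats the four positions separately for $p\le1$ and for $p\ge1$.

Here the three parts are replaced by one estimate for a commutator, Proposition \ref{prop}. Its analytic content is a Schur test for a fixed matrix, in which the cutoff does not appear. The cutoff enters only through the location of the nonzero entries of the commutator. We use two standard tools: the characterization of $F^s_{p,q}$ by smooth wavelets, and the Fefferman-Stein inequality. We do not use localization, pointwise multipliers, or any earlier theorem on the Haar system in these spaces.

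Several ingredients come from earlier work. The comparison with a wavelet projection is from \cite{GSU2}, the paper closest to this one. The bounds on matrix entries in Lemma \ref{schur} are of a familiar kind, and a splitting according to two differences of levels, combined with H\"older's inequality over the levels, appears in \cite[\S3]{SU}. Shrinking the cubes to remove the dependence on $q$ is a device of Frazier and Jawerth \cite{FJ}; a version near the boundary of a dyadic cube is used for end-point estimates in \cite[\S4]{GSU3}. Our contribution is the commutator argument that combines them. It needs the strict inequalities in \eqref{range}, so it does not give the end-point results of \cite{GSU3}.

Theorem \ref{cutthm} is proved in \S\ref{proofsect} and Theorem \ref{main} in \S\ref{basissect}. In \S\ref{besovsect}, which is not needed for either of them, we also recover the Besov space estimate \cite[Theorem 1.2]{GSU1}.

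\section{Proof of Theorem \ref{cutthm}}\label{proofsect}

Let $\psi^{(0)},\psi^{(1)}\in C^K(\R)$, $K\ge1$, be a real, compactly supported Daubechies scaling function and wavelet. Define $\psi_\alpha$ by \eqref{haar}, with $\psi^{(\varepsilon_i)}$ in place of $h^{(\varepsilon_i)}$. Then $(\psi_\alpha)$ is an orthonormal basis of $L^2$, and $\psi_\alpha$ is supported within distance $O(2^{-j_\alpha})$ of $Q_\alpha$. Both $\psi_\alpha$ and $h_\alpha$ have integral zero if $j_\alpha\ge1$.

For a sequence $c=(c_\alpha)$ set
\begin{equation}\label{seq}
\|c\|_{f^s_{p,q}}=\Big\|\Big(\sum_\alpha\big|2^{j_\alpha(s+d/2)}c_\alpha\big|^q\,\one_{Q_\alpha}\Big)^{1/q}\Big\|_p ,
\end{equation}
with a supremum if $q=\infty$. For $q=p$ this is a weighted $\ell^p$ quasi-norm:
\begin{equation}\label{lp}
\|c\|_{f^s_{p,p}}=\Big(\sum_\alpha|2^{j_\alpha\tau}c_\alpha|^p\Big)^{1/p},
\qquad \tau=s+\tfrac d2-\tfrac dp .
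\end{equation}
We quote two facts, valid for all $s\in\R$, $0<p<\infty$ and $0<q\le\infty$.

\smallskip
\noindent{\bf (A)} (\cite[Theorem 1.20]{Tr08}.) Fix $K$ large enough in terms of $d,p,q,s$. Then $f\in L^2$ belongs to $F^s_{p,q}$ if and only if $c=(\inn f{\psi_\alpha})$ belongs to $f^s_{p,q}$, and $\|f\|_{F^s_{p,q}}\approx\|c\|_{f^s_{p,q}}$. If $q<\infty$, the span of the $\psi_\alpha$ is dense in $F^s_{p,q}$.

\smallskip
\noindent{\bf (B)} (\cite[Proposition 2.7]{FJ}.) Replacing each $Q_\alpha$ in \eqref{seq} by the concentric cube $Q'_\alpha$ of half the side length gives an equivalent quasi-norm. This follows from $\one_{Q_\alpha}\lc M\one_{Q'_\alpha}$, where $M$ is the Hardy-Littlewood maximal operator, and the Fefferman-Stein inequality \cite{FS} in $L^{p/\rho}(\ell^{q/\rho})$ with $0<\rho<\min\{p,q\}$.

\smallskip

Let $U$ be the orthogonal matrix with entries $u_{\alpha\beta}=\inn{\psi_\beta}{h_\alpha}$. It turns wavelet coefficients into Haar coefficients. For $m\in\Z$ let $U_m$ be the part of $U$ where $j_\alpha-j_\beta=m$. Each row and column of $U_m$ has finitely many nonzero entries. Given a cutoff $a$, let $A$ be the diagonal matrix with entries $a_\alpha$, and define
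\[
R_{m,n}=U_n^\T\,(AU_m-U_mA),\qquad m,n\in\Z .
\]
Put $\kappa=|1/p-1/q|$ and
\[
\delta=\min\{1-s,\ 1/p-s,\ s-\sigma\},
\]
which is positive by \eqref{range}. Implicit constants never depend on the cutoff.

\begin{proposition}\label{prop}
With $t=|m|+|n|$,
\[
\|R_{m,n}c\|_{f^s_{p,q}}\lc(1+t)^{2\kappa}\,2^{-\delta t}\,\|c\|_{f^s_{p,q}} .
\]
\end{proposition}

The exponential factor comes from the first of the next two lemmata, and the polynomial factor from the second.

\begin{lemma}\label{schur}
The matrices $U_m$ and $U_m^\T$ have norm $O(2^{-\delta|m|})$ on $f^s_{p,p}$.
\end{lemma}

\begin{proof}
Let $k=|m|$. Put $\theta=0$ if $m\ge0$ and $\theta=1$ if $m<0$. A nonzero entry of $U_m$ links a coarse index, of some level $j$, to a fine index, of level $j+k$. By the supports, each fine index is linked to $O(1)$ coarse ones. We claim that
\begin{equation}\label{entries}
\begin{gathered}
\text{the entries are } O(2^{-k(d/2+1-\theta)}),\ \text{and}\\
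\text{each coarse index is linked to } O(2^{k(d-\theta)}) \text{ fine ones.}
\end{gathered}
\end{equation}
This is clear for $m=0$. For $m>0$ the count follows from the supports, and $\int h_\alpha=0$ gives
\[
|u_{\alpha\beta}|\lc2^{-j_\alpha}\|\nabla\psi_\beta\|_\infty\|h_\alpha\|_1\lc2^{-k(d/2+1)} .
\]
For $m<0$ we have $|u_{\alpha\beta}|\le\|h_\alpha\|_\infty\|\psi_\beta\|_1\lc2^{-kd/2}$. Since $\int\psi_\beta=0$, the entry vanishes unless $Q_\beta$ is within $O(2^{-j_\beta})$ of the boundary of one of the $2^d$ children of $Q_\alpha$. This leaves $O(2^{k(d-1)})$ indices $\beta$ and proves \eqref{entries}.

A matrix with entries bounded by $B$, with at most $X$ nonzero entries in each row and $Y$ in each column, has norm at most $BX^{(1-1/p)_+}Y^{1/p}$ on $\ell^p$. Indeed, apply $|\sum_{i=1}^Xz_i|^p\le X^{(p-1)_+}\sum_{i=1}^X|z_i|^p$ to each row and sum over the rows.

One of $U_m$, $U_m^\T$ maps coarse indices to fine ones. Taking the weight in \eqref{lp} into account, its norm is $O(2^{k\lambda})$ with
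\[
\lambda=\tau-(\tfrac d2+1-\theta)+\tfrac{d-\theta}p=
\begin{cases}s-1,&\theta=0,\\ s-\frac1p,&\theta=1.\end{cases}
\]
The other maps fine indices to coarse ones, and its norm is $O(2^{k\lambda'})$ with
\begin{align*}
\lambda'&=-\tau-(\tfrac d2+1-\theta)+(d-\theta)(1-\tfrac1p)_+\\
&\le-s+d(\tfrac1p-1)+(d-1)(1-\tfrac1p)_+=\sigma-s .
\end{align*}
Both exponents are at most $-\delta$.
\end{proof}

If $u_{\alpha\beta}u_{\alpha\gamma}\ne0$, then the supports of $\psi_\beta$ and $\psi_\gamma$ both meet $Q_\alpha$. Hence there is a constant $C_0$ such that, in this situation,
\begin{equation}\label{diam}
\operatorname{diam}(Q_\alpha\cup Q_\beta\cup Q_\gamma)\le C_0\,2^{-\min\{j_\alpha,j_\beta,j_\gamma\}} .
\end{equation}
For $t\in\N_0$ let $\Gamma_t$ be the set of indices $\alpha$ which satisfy, with $I_\nu\supset Q_\alpha$,
\[
\text{(i)}\ \ |j_\alpha-N_\nu|\le t
\qquad\text{or}\qquad
\text{(ii)}\ \ \dist(Q_\alpha,\partial I_\nu)\le C_0\,2^{t-j_\alpha}.
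\]

\begin{lemma}\label{thin}
If $c$ is supported in $\Gamma_t$, then
\[
(1+t)^{-\kappa}\|c\|_{f^s_{p,p}}\lc\|c\|_{f^s_{p,q}}\lc(1+t)^{\kappa}\|c\|_{f^s_{p,p}} .
\]
\end{lemma}

\begin{proof}
Fix $x\in I_\nu$ and consider the $\alpha\in\Gamma_t$ with $x\in Q'_\alpha$. Condition (i) allows at most $2t+1$ levels. Condition (ii) implies
\[
2^{-j_\alpha-2}\le\dist(x,\partial I_\nu)\le(C_0+\sqrt d)\,2^{t-j_\alpha},
\]
which allows $O(1+t)$ levels. Each level contributes at most $2^d$ indices. So if \eqref{seq} is written with the cubes $Q'_\alpha$, as (B) permits, the sum has $O(1+t)$ nonzero terms at each point. For such sums the $\ell^p$ and $\ell^q$ quasi-norms agree up to a factor $O((1+t)^\kappa)$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop}}
The $(\gamma,\beta)$ entry of $R_{m,n}$ is
\begin{equation}\label{entry}
\sum_{\alpha:\ j_\alpha=j_\beta+m=j_\gamma+n}u_{\alpha\gamma}\,(a_\alpha-a_\beta)\,u_{\alpha\beta}.
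\end{equation}
We claim that it vanishes unless $\beta,\gamma\in\Gamma_t$. Consider a nonzero term, and note that $j_\alpha,j_\beta,j_\gamma$ differ from each other by at most $t$.

If $Q_\alpha,Q_\beta,Q_\gamma$ lie in the same unit cube $I_\nu$, then $a_\alpha\ne a_\beta$ and \eqref{cutoff} force $N_\nu$ into the closed interval with end-points $j_\alpha$ and $j_\beta$. So $\beta$ and $\gamma$ satisfy (i). Otherwise the set in \eqref{diam} meets two different unit cubes, and then $\beta$ and $\gamma$ satisfy (ii). This proves the claim.

Thus $R_{m,n}c$ is supported in $\Gamma_t$ and equals $R_{m,n}(\one_{\Gamma_t}c)$. Since $A$ is a contraction on $f^s_{p,p}$, the two lemmata give
\begin{align*}
\|R_{m,n}c\|_{f^s_{p,q}}
&\lc(1+t)^\kappa\|R_{m,n}(\one_{\Gamma_t}c)\|_{f^s_{p,p}}\\
&\lc(1+t)^\kappa2^{-\delta t}\|\one_{\Gamma_t}c\|_{f^s_{p,p}}
\lc(1+t)^{2\kappa}2^{-\delta t}\|c\|_{f^s_{p,q}} .
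\end{align*}
This is the asserted inequality.\qed

\subsection*{Proof of Theorem \ref{cutthm}, conclusion}
Let $c$ be the sequence of wavelet coefficients of $f\in L^2\cap F^s_{p,q}$. The wavelet coefficients of $H_af$ are then $U^\T AUc$. Lemma \ref{schur} with $p=2$, $s=0$ shows that $U=\sum_mU_m$ converges absolutely in the operator norm of $\ell^2$. As $U^\T U=I$, we obtain
\begin{equation}\label{identity}
U^\T AUc-Ac=U^\T(AU-UA)c=\sum_{m,n\in\Z}R_{m,n}c
\end{equation}
in $\ell^2$, and hence in each coordinate. Let $\rho=\min\{1,p,q\}$. The $\rho$-triangle inequality, monotone convergence and Proposition \ref{prop} yield
\begin{equation}\label{sum}
\|U^\T AUc-Ac\|_{f^s_{p,q}}^\rho\le\sum_{m,n}\|R_{m,n}c\|_{f^s_{p,q}}^\rho\lc\|c\|_{f^s_{p,q}}^\rho .
\end{equation}
Since $\|Ac\|_{f^s_{p,q}}\le\|c\|_{f^s_{p,q}}$, the theorem follows from (A).\qed

\section{Schauder bases}\label{basissect}

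\begin{proof}[Proof of Theorem \ref{main}]
We have $P_N=H_a$ on $L^2$, where $a$ is the characteristic function of the first $N$ indices in the enumeration. By admissibility $a$ is a cutoff: take $N_\nu$ to be the lowest level of an omitted index with cube in $I_\nu$. By Theorem \ref{cutthm} and density, the $P_N$ extend to uniformly bounded operators on $F^s_{p,q}$.

In particular $P_N-P_{N-1}=\inn\cdot{u_N}u_N$ is bounded (with $P_0=0$). Testing it on a Schwartz function not orthogonal to $u_N$ shows that $u_N\in F^s_{p,q}$. It follows that the functionals $\inn\cdot{u_N}$ extend continuously to $F^s_{p,q}$. They are biorthogonal to the Haar system, so Haar expansions are unique.

It remains to show that $P_Nf\to f$ in $F^s_{p,q}$. By uniform boundedness and (A) we may take $f=\psi_\beta$, so that $c$ is a unit coordinate vector. For fixed $m$, both $c$ and $U_mc$ are finitely supported. Hence, for all large $N$,
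\[
Ac=c,\qquad AU_mc=U_mc,\qquad\text{and so}\qquad R_{m,n}c=0 .
\]
Thus each term of the series in \eqref{sum} tends to zero as $N\to\infty$, and Proposition \ref{prop} supplies a summable majorant independent of $N$. By dominated convergence and (A), $\|P_N\psi_\beta-\psi_\beta\|_{F^s_{p,q}}\to0$.
\end{proof}

\section{Dyadic averages in Besov spaces}\label{besovsect}

Let $\eta_0\in C_c^\infty(\R^d)$ equal $1$ near the origin, and let $\varPi_N$ be the Fourier multiplier operator with symbol $\eta_0(2^{-N}\xi)$.

\begin{proposition}\label{besov}
Let $p,s$ satisfy \eqref{range}, with $p=\infty$ now allowed, and let $0<r\le\infty$. If $a$ is a cutoff with $N_\nu=N<\infty$ for all $\nu$, then
\[
\|H_af-\varPi_Nf\|_{B^s_{p,r}}\lc\|f\|_{B^s_{p,\infty}},
\]
uniformly in $N$ and $a$.
\end{proposition}

Taking $H_a=\E_N$, and then subtracting the estimates for two cutoffs that differ only at level $N$, gives both assertions of \cite[Theorem 1.2]{GSU1}.

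\begin{proof}
Let $\|c\|_{b^s_{p,r}}$ be the $\ell^r$ quasi-norm, in $j$, of $2^{j\tau}\|(c_\alpha)_{j_\alpha=j}\|_{\ell^p}$. For large $K$, passing to wavelet coefficients is an isomorphism of $B^s_{p,r}$ onto $b^s_{p,r}$ \cite[Theorem 1.20]{Tr08}. We choose $K$ so that this also holds for $B^s_{p,\infty}$ and $B^{s\pm1}_{p,\infty}$.

The proof of Lemma \ref{schur} works level by level, includes $p=\infty$, and uses only the absolute values of the entries. So its bounds hold on $b^s_{p,\infty}$. If $c$ is the sequence of wavelet coefficients of $f\in B^s_{p,\infty}$, the series defining $Uc$ therefore converge absolutely. They give the Haar coefficients of $f$, and define them when $f$ is not a function. Identity \eqref{identity} remains valid by Fubini's theorem.

Now $a_\alpha\ne a_\beta$ forces $N$ to lie between $j_\alpha$ and $j_\beta$, wherever the cubes are. By \eqref{entry}, $R_{m,n}c$ is supported on the levels $|j-N|\le t$, so
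\[
\|R_{m,n}c\|_{b^s_{p,r}}\lc(1+t)^{1/r}2^{-\delta t}\|c\|_{b^s_{p,\infty}} .
\]
Summing in $m,n$ gives $\|H_af-Wf\|_{B^s_{p,r}}\lc\|f\|_{B^s_{p,\infty}}$, where $Wf=\sum_\alpha a_\alpha c_\alpha\psi_\alpha$.

Finally, write $W-\varPi_N=W(I-\varPi_N)-(I-W)\varPi_N$. The operator $W$ retains only levels $j\le N$, and $I-W$ only levels $j\ge N$. Summing geometric series and then using the Fourier supports, we get
\begin{align*}
\|W(I-\varPi_N)f\|_{B^s_{p,r}}&\lc2^{N}\|(I-\varPi_N)f\|_{B^{s-1}_{p,\infty}}\lc\|f\|_{B^s_{p,\infty}},\\
\|(I-W)\varPi_Nf\|_{B^s_{p,r}}&\lc2^{-N}\|\varPi_Nf\|_{B^{s+1}_{p,\infty}}\lc\|f\|_{B^s_{p,\infty}} .\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{9}

\bibitem{FS} C. Fefferman, E. M. Stein. \emph{Some maximal inequalities.} Amer. J. Math. 93 (1971), 107--115.

\bibitem{FJ} M. Frazier, B. Jawerth. \emph{A discrete transform and decompositions of distribution spaces.} J. Funct. Anal. 93 (1990), 34--170.

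\bibitem{GSU1} G. Garrig\'os, A. Seeger, T. Ullrich. \emph{The Haar system as a Schauder basis in spaces of Hardy-Sobolev type.} J. Fourier Anal. Appl. 24 (2018), 1319--1339. arXiv:1609.08225.

\bibitem{GSU2} G. Garrig\'os, A. Seeger, T. Ullrich. \emph{On uniform boundedness of dyadic averaging operators in spaces of Hardy-Sobolev type.} Anal. Math. 43 (2017), 267--278. arXiv:1610.04145.

\bibitem{GSU3} G. Garrig\'os, A. Seeger, T. Ullrich. \emph{The Haar system in Triebel-Lizorkin spaces: endpoint results.} J. Geom. Anal. 31 (2021), 9045--9089. arXiv:1907.03738.

\bibitem{SU} A. Seeger, T. Ullrich. \emph{Haar projection numbers and failure of unconditional convergence in Sobolev spaces.} Math. Z. 285 (2017), 91--119. arXiv:1507.01211.

\bibitem{Tr78} H. Triebel. \emph{On Haar bases in Besov spaces.} Serdica 4 (1978), 330--343.

\bibitem{Tr08} H. Triebel. \emph{Function spaces and wavelets on domains.} EMS Tracts in Mathematics 7, European Mathematical Society, Z\"urich, 2008.

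\bibitem{Tr10} H. Triebel. \emph{Bases in function spaces, sampling, discrepancy, numerical integration.} EMS Tracts in Mathematics 11, European Mathematical Society, Z\"urich, 2010.

\end{thebibliography}

\end{document}
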